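# A short proof of Robles's comparison theorem for characteristic cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robles proved that, below a degree $\nu$ determined by Lie algebra cohomology, the characteristic cohomology of the infinitesimal period relation agrees with de Rham cohomology and with the hypercohomology of a holomorphic complex. She also described what happens in degree $\nu$. We give a short proof of the whole theorem. We divide the de Rham complex by the differential ideal in two stages, first by its holomorphic half and then by the rest. One elementary argument shows that both kernels are exact in low degrees, and the theorem follows from the long exact sequences.

## 1. The theorem

Let $G$ be a connected complex semisimple Lie group and $P$ a proper parabolic subgroup. Let $X=G/P$, with base point $o$ and dimension $n$. The parabolic determines a grading $\mathfrak g=\bigoplus\mathfrak g_\ell$ such that $\mathfrak p=\mathfrak g_{\ge0}$ and $\mathfrak g_{-1}$ generates $\mathfrak n=\mathfrak g_{<0}$. The *infinitesimal period relation* is the $G$-invariant holomorphic distribution $T_1$ whose fibre at $o$ is $\mathfrak g_{\ge-1}/\mathfrak p$.

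**The integer $\nu$.** Let $\Lambda=\bigwedge\mathfrak n^*$ be the Chevalley–Eilenberg complex. Give $\mathfrak g_{-\ell}^*$ *weight* $\ell$, and let weights add under products. The differential preserves weight. Write $\Lambda^k_m$ and $H^k_m$ for the parts of degree $k$ and weight $m$ in $\Lambda$ and in its cohomology. Both vanish for $m<k$. Let $\nu\le n$ be the largest integer such that

$$H^k_m=0\qquad\text{whenever } k\le\nu \text{ and } m>k. \tag{1}$$

Since $H^1(\Lambda)=(\mathfrak n/[\mathfrak n,\mathfrak n])^*=\mathfrak g_{-1}^*$, we have $\nu\ge1$.

**The complexes.** Let $\mathcal A$ be the sheaf of smooth complex forms on $X$. Let $\mathcal I\subset\mathcal A$ be the differential ideal generated by the 1-forms annihilating $T_1\oplus\overline{T_1}$. The *characteristic cohomology* of an open set $U$ is

$$H^k_{\mathcal I}(U)=H^k\big(\mathcal A(U)/\mathcal I(U)\big).$$

Its subspace $F^pH^k_{\mathcal I}(U)$ consists of the classes represented by sums of forms of types $(i,k-i)$ with $i\ge p$.

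Let $\Omega$ be the sheaf of holomorphic forms, and $\mathcal J\subset\Omega$ the differential ideal generated by the holomorphic 1-forms annihilating $T_1$. Put $\mathcal K=\Omega/\mathcal J$. This is Robles's complex $(\mathcal O(\mathscr H^*_*),\delta)$; see §5. Its hypercohomology $\mathbb H^k(U,\mathcal K)$ is filtered by the images $F^p$ of $\mathbb H^k(U,\mathcal K^{\ge p})$. We denote its cohomology sheaves by $\mathcal H^p$.

**Theorem** (Robles [R1, Theorem 6.3 and (6.4)], for $U$ contained in a flag domain). *For every open $U\subset X$ there are natural maps*

$$H^k(U,\mathbb C)\xrightarrow{\ a\ }\mathbb H^k(U,\mathcal K)\xrightarrow{\ b\ }H^k_{\mathcal I}(U),$$

*whose composite is induced by $\mathcal A\to\mathcal A/\mathcal I$, with the following properties.*

**(a)** *For $k<\nu$, the map $a$ is an isomorphism.*

**(b)** *For $k=\nu$, the map $a$ is injective, with cokernel*

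$$\ker\{d_{\nu+1}:H^0(U,\mathcal H^\nu)\to H^{\nu+1}(U,\mathbb C)\}.$$

*Here $d_{\nu+1}$ is the differential of the spectral sequence $H^q(U,\mathcal H^p)\Rightarrow\mathbb H^{p+q}(U,\mathcal K)$.*

**(c)** *The map $b$ preserves the filtrations. For $k<\nu$ it is an isomorphism of filtered spaces. For $k=\nu$ it induces an isomorphism on $\mathrm{Gr}^p$ for $p\neq0$, and an injection on $\mathrm{Gr}^0$.*

**(d)** *All these maps and filtrations are equivariant under the stabilizer of $U$ in $G$. In particular, they are $G_{\mathbb R}$-equivariant when $U$ is a flag domain, that is, an open orbit of a real form $G_{\mathbb R}$.*

*Consequently $H^k(U,\mathbb C)\cong H^k_{\mathcal I}(U)$ for all $k<\nu$.*

## 2. Earlier work, and what is new

The only earlier proof of the whole theorem that I know is Robles's [R1, §§5–6]. It has three stages.

1. She constructs a $G_{\mathbb R}$-homogeneous complement to the ideal. She identifies it using [R2], which rests on Kostant's theorem [Ko].
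2. She analyses weight spectral sequences for the holomorphic de Rham complex and for twisted Dolbeault complexes.
3. She feeds the results into three further spectral sequences: that of the double complex and the two for hypercohomology.

The final isomorphism can also be extracted from Rumin's theory [Ru1, Ru2]; see [BEGN, GT] for other versions of that theory. One chooses a partial inverse $d_0^{-1}$ of the algebraic part of $d$. Iterating $1-d_0^{-1}d-dd_0^{-1}$ retracts the de Rham complex onto a smaller complex, whose low-degree part one then identifies with $\mathcal A/\mathcal I$. The statements involving $\mathcal K$ and the filtrations require further comparisons.

The fact that $d$ equals the Lie algebra differential up to terms of higher weight is basic to both approaches, and I borrow it. Exactness of the ideal in low degrees is familiar for contact structures [Ru1]. The bigrading of $\mathcal I$ appears in [DM].

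What is new is the reduction of the whole theorem to a single vanishing statement, Proposition 2 below. It rests on three choices.

- **Divide first by half of the ideal.** The hypercohomology is then also computed by a quotient of the de Rham complex. Both $a$ and $b$ come from surjections of complexes, so no spectral sequences have to be compared.
- **Study the kernels of these surjections.** Only their exactness is needed. We construct no complement, retraction or higher-order operator.
- **Compute on the big cell.** There the ideals have constant coefficients and the kernels are visibly tensor products. Neither the real form nor Kostant's theorem enters.

The proof covers all open subsets of $G/P$, and it gives canonical filtered isomorphisms where [R1] states graded ones. Section 4 gives two by-products: an exact sequence valid up to degree $2\nu$, and the sharpness of $\nu$.

## 3. The proof

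All complexes lie in degrees $\ge0$, and tensor products are over $\mathbb C$. Call a complex *$r$-acyclic* if its cohomology vanishes in all degrees $\le r$.

We use the Poincaré and Dolbeault lemmas, the Künneth formula for complexes of vector spaces, and basic sheaf theory [GH, §§0.3, 3.5]. In particular, sheaves of $C^\infty$-modules are fine. Taking sections therefore preserves their short exact sequences, and a complex $\mathcal S$ of such sheaves satisfies $\mathbb H^k(U,\mathcal S)=H^k(\mathcal S(U))$. Hence

$$\mathcal S\text{ is $r$-acyclic as a complex of sheaves}\ \Longrightarrow\ \mathcal S(U)\text{ is $r$-acyclic.} \tag{2}$$

### Step 1. Two quotients

Let $\mathcal I'=\mathcal A\cdot\mathcal J$. It is locally generated by holomorphic forms $\theta$ and $d\theta$, so it is a bigraded differential ideal. We have $\mathcal I=\mathcal I'+\overline{\mathcal I'}$. Put

$$\mathcal B=\mathcal A/\mathcal I',\qquad \mathcal C=\mathcal A/\mathcal I,\qquad \mathcal Q=\mathcal I/\mathcal I'.$$

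For $p\ge0$, let $F^p$ denote the sum of the components of type $(i,j)$ with $i\ge p$. We have exact sequences of complexes

$$0\to\mathcal I'\to\mathcal A\to\mathcal B\to0, \tag{3}$$

$$0\to F^p\mathcal Q\to F^p\mathcal B\to F^p\mathcal C\to0. \tag{4}$$

### Step 2. Constant coefficients

The map $x\mapsto x\cdot o$ identifies $N=\exp\mathfrak n$ with an open subset of $X$, the big cell. Its translates cover $X$, and our sheaves are $G$-invariant. So local statements need only be checked on $N$.

On $N$, the distribution $T_1$ is the left-invariant distribution defined by $\mathfrak g_{-1}$. The complex $\Lambda$ is the algebra of left-invariant holomorphic forms, with the exterior derivative. Thus $\Omega=\mathcal O\otimes\Lambda$ and $\mathcal A=C^\infty\otimes\Lambda\otimes\overline\Lambda$.

Let $J\subset\Lambda$ be the differential ideal generated by the 1-forms of weight at least 2, and put $K=\Lambda/J$. These 1-forms span the annihilator of $T_1$ at every point, and $d(f\theta)=df\wedge\theta+f\,d\theta$. Hence $\mathcal J=\mathcal O\otimes J$ on $N$, and therefore

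$$\mathcal K=\mathcal O\otimes K,\qquad \mathcal B=C^\infty\otimes K\otimes\overline\Lambda, \tag{5}$$

$$\mathcal I'=C^\infty\otimes J\otimes\overline\Lambda,\qquad F^p\mathcal Q=C^\infty\otimes K^{\ge p}\otimes\overline J. \tag{6}$$

The forms in $\Lambda$ are holomorphic, so (5) says that $(\mathcal B^{p,\bullet},\bar\partial)$ is the Dolbeault resolution of $\mathcal K^p$. The natural maps $\mathcal K^{\ge p}\to F^p\mathcal B$ are therefore quasi-isomorphisms on $X$, and

$$\mathbb H^k(U,\mathcal K)=H^k(\mathcal B(U))\quad\text{as filtered spaces.}$$

Define $a$ and $b$ to be the maps induced by $\mathcal A\to\mathcal B\to\mathcal C$.

### Step 3. The kernels are exact in low degrees

**Lemma 1.** *We have $K^k=H^k_k$ and $H^k(J)=\bigoplus_{m>k}H^k_m$. In particular, $J$ is $\nu$-acyclic.*

*Proof.* The ordinary ideal generated by the 1-forms of weight at least 2 is $E=\bigoplus_{m>k}\Lambda^k_m$, and $J=E+dE$. So the parts of weight $m$ in $\Lambda$ and $J$ are

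$$\begin{aligned}
\Lambda_m:&\quad\cdots\to\Lambda^{m-2}_m\to\Lambda^{m-1}_m\to\Lambda^m_m\to0,\\
J_m:&\quad\cdots\to\Lambda^{m-2}_m\to\Lambda^{m-1}_m\to d\Lambda^{m-1}_m\to0.
\end{aligned}$$

They have the same cohomology in degrees below $m$, and $J_m$ has none in degree $m$. Their quotient is $H^m_m$, placed in degree $m$. The last assertion follows from (1). ∎

**Proposition 2.** *For every open $U\subset X$, the complex $\mathcal I'(U)$ is $\nu$-acyclic and the complex $F^p\mathcal Q(U)$ is $(\nu+p)$-acyclic.*

*Proof.* Let $(\mathcal S,M,r)$ be either

$$(\mathcal I',\ J\otimes\overline\Lambda,\ \nu)\qquad\text{or}\qquad(F^p\mathcal Q,\ K^{\ge p}\otimes\overline J,\ \nu+p).$$

By Lemma 1 and the Künneth formula, $M$ is $r$-acyclic. By (2), it suffices to show that $\mathcal S(V)$ is $r$-acyclic for open $V\subset N$. By (6), $\mathcal S(V)=C^\infty(V)\otimes M$.

Grade this space by total weight, giving functions weight 0 and giving a form and its conjugate the same weight. The differential is

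$$d(fs)=f\,ds+df\wedge s\qquad(f\in C^\infty(V),\ s\in M).$$

Every component of the 1-form $df$ has positive weight. So $d$ is the sum of $d_0=1\otimes d_M$, which preserves weight, and terms that raise weight.

Let $\alpha\neq0$ be a cocycle of degree $\le r$, and let $\alpha_m$ be its component of lowest weight $m$. Then $d_0\alpha_m=0$. Since $M$ is $r$-acyclic, $\alpha_m=d_0\beta$ for some $\beta\in\mathcal S(V)$ of weight $m$. The cocycle $\alpha-d\beta$ involves only weights greater than $m$. The weights of $M$ are bounded, so finitely many repetitions show that $\alpha$ is exact. ∎

### Step 4. Proof of the theorem

**(a) and (b).** By Proposition 2 and the long exact sequence of (3), the map $a$ is bijective for $k<\nu$ and injective for $k=\nu$.

Applying this to shrinking balls gives $\mathcal H^0=\mathbb C$ and $\mathcal H^p=0$ for $0<p<\nu$. For any complex of sheaves with this property, the exact sequence of low-degree terms in hypercohomology is

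$$0\to H^\nu(U,\mathbb C)\to\mathbb H^\nu(U,\mathcal K)\to H^0(U,\mathcal H^\nu)\xrightarrow{d_{\nu+1}}H^{\nu+1}(U,\mathbb C).$$

The injection here is induced by the inclusion of the constants, so it is $a$. This identifies the cokernel.

**(c).** Let $k\le\nu$, and apply Proposition 2 to the long exact sequence of (4). For $p=0$ it shows that $b$ is injective. For any $p\ge0$ it shows that

$$H^k(F^p\mathcal B(U))\to H^k(F^p\mathcal C(U))$$

is surjective when $k<\nu+p$. Thus $b$ maps $F^p\mathbb H^k(U,\mathcal K)$ bijectively onto $F^pH^k_{\mathcal I}(U)$, except possibly for $(k,p)=(\nu,0)$, where it is still injective. Passing to the quotients $F^p/F^{p+1}$ gives (c).

**(d).** Each element of $G$ is a biholomorphism preserving $T_1$. It therefore acts compatibly on (3), on (4), and on the maps $\mathbb C\to\mathcal K\to\mathcal B$. Every map and filtration in the theorem is obtained functorially from these. ∎

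## 4. Two by-products

Nothing from here on is used in the proof above. Write $\mathbb H^k=\mathbb H^k(U,\mathcal K)$.

**Proposition 3.** *For every open $U\subset X$ there is a natural exact sequence*

$$\cdots\to H^k(U,\mathbb C)\to\mathbb H^k\oplus\overline{\mathbb H^k}\to H^k_{\mathcal I}(U)\to H^{k+1}(U,\mathbb C)\to\cdots,$$

*which begins with $0\to H^0(U,\mathbb C)$ and continues as far as the term $H^{2\nu}_{\mathcal I}(U)$.*

*Proof.* Put $\mathcal S=\mathcal I'\cap\overline{\mathcal I'}$. There is an exact sequence

$$0\to\mathcal A/\mathcal S\to\mathcal B\oplus\overline{\mathcal B}\to\mathcal C\to0,$$

whose surjection is the difference of the two projections. On $N$ we have $\mathcal S=C^\infty\otimes J\otimes\overline J$, and $J\otimes\overline J$ is $(2\nu+1)$-acyclic. The proof of Proposition 2 then shows that $\mathcal S(U)$ is $(2\nu+1)$-acyclic. So $H^k((\mathcal A/\mathcal S)(U))=H^k(U,\mathbb C)$ for $k\le2\nu$. Now take the long exact sequence. ∎

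**Proposition 4.** *If $T_1$ is not the whole tangent bundle, then $H^\nu_{\mathcal I}(V)\ne0$ for every ball $V\subset N$. Thus the range $k<\nu$ cannot be enlarged.*

*Proof.* The top cohomology $H^n(\Lambda)$ is nonzero because $\mathfrak n$ is nilpotent. By hypothesis its weight exceeds $n$, so $\nu<n$. By Lemma 1 and the maximality of $\nu$, there is a non-exact cocycle $\eta\in J^{\nu+1}$ of some weight $m$.

Suppose that $\eta=d\gamma$ with $\gamma\in\mathcal I'(V)$. As long as the lowest component of $\gamma$ has weight below $m$, it is $d_0$-closed. Since $\gamma$ has degree $\nu$, this component can be removed by subtracting a coboundary, as in Proposition 2. We arrive at $\eta=d_0\gamma_m$. Evaluating the coefficients at one point makes $\eta\otimes1$ exact in $J\otimes\overline\Lambda$, contrary to the Künneth formula.

So $H^{\nu+1}(\mathcal I'(V))\neq0$. By (3) this group is $\mathbb H^\nu(V,\mathcal K)$, which $b$ embeds in $H^\nu_{\mathcal I}(V)$. ∎

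## 5. Agreement with the conventions of [R1]

**The holomorphic complex.** In [R1], $\mathscr H^p_p$ is the homogeneous holomorphic bundle with fibre $H^p_p$, realized as a complement to the ideal in the $(p,0)$-forms. The operator $\delta$ is $\partial$ followed by projection along the ideal.

By (5) and Lemma 1, $\mathcal K^p$ is the sheaf of sections of a $G$-homogeneous holomorphic bundle with fibre $H^p_p$. The Levi factor of $P$ acts on this fibre in the natural way. The unipotent radical acts trivially, because only one weight occurs. The differential of $\mathcal K$ is $\partial$ modulo the ideal. So the two complexes coincide. Our filtrations are those denoted ${}^\dagger F$ and $F$ in [R1].

**The ideal.** Robles generates the ideal over $U$ by 1-forms defined on all of $U$. This gives $\mathcal I(U)$, by a partition of unity, since the annihilator of $T_1\oplus\overline{T_1}$ is spanned by finitely many global smooth sections.

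**The integer $\nu$.** In [R1, (6.1)], $\nu$ is the largest $k$, implicitly at most $n$, with $H^k_m=0$ for all $m>k$. It is then used in the form (1). To see that the two definitions agree, let $s_k$ and $t_k$ be the least and greatest weights in $H^k(\Lambda)$.

The $k$-th term of the minimal graded free resolution of $\mathbb C$ over the enveloping algebra of $\mathfrak n$ is generated by $H^k(\Lambda)^*$. The resolution has length $n$, and minimality gives $s_0<s_1<\dots<s_n$. Poincaré duality for $\mathfrak n$ gives $t_k=t_n-s_{n-k}$. So $t_k-k$ is nondecreasing, and the degrees with $t_k=k$ form an initial interval.

## References

[BEGN] R. L. Bryant, M. G. Eastwood, A. R. Gover, K. Neusser, *Some differential complexes within and beyond parabolic geometry*, arXiv:1112.2142.

[DM] J. Daniel, X. Ma, *Characteristic Laplacian in sub-Riemannian geometry*, Int. Math. Res. Not. 2015, no. 24, 13290–13323.

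[GH] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[GT] E. Grong, F. Tripaldi, *Filtered complexes and cohomologically equivalent subcomplexes*, arXiv:2308.11353.

[Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961), 329–387.

[R1] C. Robles, *Characteristic cohomology of the infinitesimal period relation*, arXiv:1310.8154. Numbering refers to the arXiv version.

[R2] C. Robles, *Schubert varieties as variations of Hodge structure*, arXiv:1208.5453.

[Ru1] M. Rumin, *Formes différentielles sur les variétés de contact*, J. Differential Geom. 39 (1994), 281–330.

[Ru2] M. Rumin, *Differential geometry on C-C spaces and application to the Novikov–Shubin numbers of nilpotent Lie groups*, C. R. Acad. Sci. Paris Sér. I 329 (1999), 985–990.
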